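\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Rigidity of Frames Generated by Operator Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen, Hasannasab, and Philipp classified the frames $(T^nf_0)_{n\in I}$ with a bounded operator $T$ by an inner function if $I=\N$ and by a subset of the circle if $I=\Z$. We extend this to a classification of unordered frames: we determine all orderings in which such a frame is an orbit, and show that the invariant is the same for all of them, up to a reflection if $I=\Z$. As a consequence, no overcomplete lattice Gabor frame and no overcomplete wavelet frame is a bi-infinite orbit of a bounded operator. This settles the problem left open by these authors, with no assumption on the windows. We also treat finite unions of orbits, rescaled orbits, and large classes of irregular Gabor frames.
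\end{abstract}

\subjclass[2020]{42C15, 42C40, 47A15}
\keywords{Frames, operator orbits, Gabor frames, wavelet frames, inner functions}
\maketitle

\section{Introduction}
A basic question in dynamical sampling is which frames for a Hilbert space have the form $(T^nf_0)_{n\in I}$, where $T$ is a bounded operator and $I=\N$ or $I=\Z$; see the surveys \cite{ackm,ch2}. Christensen, Hasannasab, and Philipp \cite{chp} described all such frames up to similarity. Their models have since been extended to several generators (see \cite{ackm,gp}). In these results the order of the frame elements is part of the data. The frames of harmonic analysis have no preferred order, and the effect of reordering is raised as a problem in \cite[Section 2]{chp}. It was known that interchanging two elements usually destroys an orbit representation \cite{chr}.

The test case is a question of Christensen and Hasannasab \cite{ch1}: can an overcomplete Gabor frame be ordered so that it becomes an orbit? For $I=\N$ the answer is negative, for Gabor and wavelet frames alike, because overcomplete frame orbits tend to zero \cite{chp}. For $I=\Z$ both problems were left open in \cite{chp}. The best result we know of is due to Corso \cite{co}. He excluded Gabor frames over $a\Z\times b\Z$ when $ab$ is irrational or the window is supported in an interval of length $a$. He also excluded the frames whose canonical tight frame splits into infinitely many orthogonal parts, which covers certain wavelet frames.

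In this paper we find all orbit orderings of an overcomplete frame orbit. There are so few of them that such a frame can have very few symmetries, and this resolves the problem for Gabor and wavelet frames.

The remainder of the Introduction fixes notation and states the results. Section \ref{s:gram} contains two preliminary lemmas. Sections \ref{s:N} and \ref{s:Z} deal with orbits indexed by $\N$ and by $\Z$. Irregular Gabor frames are studied in Section \ref{s:irr}, and rescaled orbits in Section \ref{s:scale}. A lemma on Fourier multipliers is proved in an appendix.

\subsection{Notation and background}
We put $\N=\{0,1,2,\dots\}$. By $\calH$ we mean a separable infinite-dimensional complex Hilbert space, and by $L(\calH)$ and $GL(\calH)$ the bounded and the boundedly invertible operators on it. Let $(f_i)_{i\in J}$ be a frame for $\calH$ with bounds $A,B$, synthesis operator $U:\ell^2(J)\to\calH$, $Ue_i=f_i$, and frame operator $S=UU^*$. It is \emph{overcomplete} if $\ker U\ne\{0\}$. We write $Q$ for the orthogonal projection onto $\ker U$ and call $P=1-Q$ the \emph{Gram projection}. Its matrix is
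\[
P(i,j)=\ip{Pe_j}{e_i}=\ip{S^{-1}f_j}{f_i}.
\]
Objects belonging to a second frame carry a prime.

A \emph{frame orbit} is a frame $(T^nf_0)_{n\in I}$, where $T\in L(\calH)$ if $I=\N$ and $T\in GL(\calH)$ if $I=\Z$. Via $e_n=z^n$ we identify $\ell^2(\N)$ with the Hardy space $H^2$ and $\ell^2(\Z)$ with $L^2(\T)$. Let $M$ be multiplication by $z$. The normalized measure of $\sigma\subset\T$ is $|\sigma|$, the norm of $L^2(\sigma)$ is $\|\cdot\|_\sigma$, and $\sigma^*=\{\bar z:z\in\sigma\}$. Sets are identified modulo null sets, and inner functions modulo unimodular constants.

We use the main theorem of \cite{chp} in the following form. An overcomplete frame $(f_n)_{n\in\N}$ is a frame orbit if and only if $\ker U=hH^2$ with an inner function $h$, which is then not a finite Blaschke product. An overcomplete frame $(f_n)_{n\in\Z}$ is a frame orbit if and only if $\ker U=L^2(\T\setminus\sigma)$ with $0<|\sigma|<1$. The function $h$, respectively the set $\sigma$, determines the ordered frame up to an invertible operator. In the second case
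\begin{equation}\label{e:model}
A\Big\|\sum a_nz^n\Big\|_\sigma^2\le\Big\|\sum a_nf_n\Big\|^2\le B\Big\|\sum a_nz^n\Big\|_\sigma^2,\qquad a\in\ell^2(\Z),
\end{equation}
and $P(m,n)=p(m-n)$, where $p(k)$ is the $k$th Fourier coefficient of $1_\sigma$. We put
\[
q(\sigma)=\gcd\{k:p(k)\ne0\}\ge1 .
\]
This is the number of rotations that preserve $\sigma$.

For $\la=(x,\omega)\in\R^{2d}$ let $\pi(\la)g(t)=e^{2\pi i\omega\cdot t}g(t-x)$. A \emph{Gabor frame} is a frame $(\pi(\la)g_\ell)_{\la\in\Lambda,\,1\le\ell\le L}$ for $L^2(\R^d)$, where $\Lambda\subset\R^{2d}$. A \emph{wavelet frame} is a frame for $L^2(\R^d)$ of the form
\[
\psi_{j,\gamma,\ell}(t)=|\det\Theta|^{j/2}\psi_\ell(\Theta^jt-\gamma),\qquad j\in\Z,\ \gamma\in\Gamma,\ 1\le\ell\le L,
\]
where $\Theta$ is any invertible real matrix and $\Gamma\subset\R^d$ is any countably infinite set. The windows $g_\ell$ and $\psi_\ell$ are arbitrary nonzero functions in $L^2(\R^d)$. Lattices have full rank.

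\subsection{Summary of the results}
A Riesz basis is a frame orbit in every ordering. Our first theorem describes the overcomplete case.

\begin{thm}\label{t:order}
Let $(f_n)_{n\in I}$ be an overcomplete frame orbit and $\rho$ a permutation of $I$.
\begin{itemize}
\item[(a)] Let $I=\N$ and write $h(z)=z^r\tilde h(z^q)$, where $\tilde h(0)\ne0$ and $q$ is maximal. Then $(f_{\rho(n)})_{n\in\N}$ is a frame orbit if and only if $\rho$ permutes $\{0,\dots,r-1\}$ and
\[
\rho(n+q)=\rho(n)+q,\qquad n\ge r .
\]
There are exactly $r!\,q!$ such permutations, and all of them lead to the same inner function $h$.
\item[(b)] Let $I=\Z$ and $q=q(\sigma)$. Then $(f_{\rho(n)})_{n\in\Z}$ is a frame orbit if and only if
\[
\rho(n+q)=\rho(n)+\eps_nq,\qquad n\in\Z,
\]
with a $q$-periodic sequence of signs $\eps_n$, which must be constant unless $\sigma=\sigma^*$. The set belonging to the new orbit is $\sigma$ or $\sigma^*$.
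\end{itemize}
\end{thm}

Thus $h$ and $\{\sigma,\sigma^*\}$ are complete invariants of overcomplete frame orbits under invertible operators \emph{and} permutations. For example, if $h$ is a Blaschke product with zeros in $(0,1)$, as for the standard Carleson frames, then exactly one ordering over $\N$ is an orbit.

For the next theorem, recall that $\Lambda$ has \emph{finite local complexity} if every ball contains only finitely many points of $\Lambda-\Lambda$. All subsets of lattices and of model sets have this property. By $M^1(\R^d)$ we denote the Feichtinger algebra \cite{gr}.

\begin{thm}\label{t:main}
Let $F$ be one of the following:
\begin{itemize}
\item[(a)] a wavelet frame;
\item[(b)] a Gabor frame with $\Lambda+\gamma=\Lambda$ for some $\gamma\neq0$, for instance over a lattice;
\item[(c)] a Gabor frame over a set of finite local complexity;
\item[(d)] a Gabor frame over an arbitrary set, with windows in $M^1(\R^d)$.
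\end{itemize}
Then $F$ has an enumeration $(f_n)_{n\in\Z}$ such that $f_{n+1}=Tf_n$, $n\in\Z$, with a bounded operator $T$ if and only if $F$ is a Riesz basis.
\end{thm}

Parts (a) and (b) answer the question in \cite{chp}. Over lattices, the obstruction survives two natural relaxations of the problem.

\begin{thm}\label{t:more}\
\begin{itemize}
\item[(a)] Let $F$ be a linearly independent overcomplete Gabor or wavelet frame, where $\Lambda$, respectively $\Gamma$, is a lattice. Then $F$ cannot be indexed as $(T^n\vphi_j)_{n\in\Z,\,1\le j\le r}$ with $r<\infty$ and $T\in GL(L^2(\R^d))$.
\item[(b)] Let $F=(\pi(\la)g)_{\la\in\Lambda}$ be an overcomplete Gabor frame over a lattice. Then $F$ cannot be enumerated as $(a_nT^n\vphi)_{n\in I}$, whatever the scalars $a_n$, in either of the following cases:
\begin{enumerate}
\item[(i)] $I=\Z$ and $T\in GL(L^2(\R^d))$;
\item[(ii)] $I=\N$, $T$ is bounded, $d=1$, and $g',\,tg\in L^2(\R)$.
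\end{enumerate}
\end{itemize}
\end{thm}

Linear independence is automatic for lattice Gabor frames with one window \cite{li}. It cannot be dropped from (a), as two copies of an orthonormal basis show. Case (ii) answers a further question of Christensen and Hasannasab \cite[Section 2.3]{ch2} for all windows with finite uncertainty product. Rescaling does enlarge the class of frames in other settings, see \cite{kp}.

Two extensions remain undecided. We do not know whether Theorem \ref{t:main} holds when both $\Lambda$ and the windows are arbitrary, or whether case (ii) holds for all windows and dimensions.

\section{The Gram projection}\label{s:gram}
Corso \cite{co} used the matrix $P$ to test a frame for orbit representations. We also work with $P$, mainly through the graphs formed by its large entries. The first lemma shows that similarities act on these graphs.

\begin{lem}\label{l:sym}
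Let $(f_i)_{i\in J}$ and $(f'_i)_{i\in J'}$ be frames for $\calH$ and $\rho:J\to J'$ a bijection. Assume that $Vf_i=c_if'_{\rho(i)}$ with $V\in GL(\calH)$ and $|c_i|=1$. Then
\[
P'(\rho(i),\rho(j))=c_i\bar c_jP(i,j),\qquad i,j\in J.
\]
\end{lem}
\begin{proof}
The unitary operator given by $Xe_i=c_ie_{\rho(i)}$ satisfies $U'X=VU$. Hence $X\ker U=\ker U'$, that is, $XPX^*=P'$.
\end{proof}

By the second lemma, the operator in Theorem \ref{t:main} is necessarily invertible. To prove that theorem it therefore suffices to show that an overcomplete $F$ cannot be enumerated as a frame orbit over $\Z$.

\begin{lem}\label{l:inv}
Let $(f_n)_{n\in\Z}$ be a frame for $\calH$ with $\inf_n\|f_n\|>0$. If $T\in L(\calH)$ and $Tf_n=f_{n+1}$ for all $n$, then $T\in GL(\calH)$.
\end{lem}
\begin{proof}
Since $TU=UM$, the operator $T$ is onto and $M\ker U\subset\ker U$. If the inclusion were strict, the Beurling--Helson theorem \cite[Lecture I]{ni} would give $\ker U=\theta H^2$ with $|\theta|=1$ a.e. Then $\|f_n\|\le\|U\|\dist(z^n\bar\theta,H^2)\to0$ as $n\to\infty$, which is excluded. So $M\ker U=\ker U$, and $TU\vphi=0$ implies $U\vphi=0$.
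\end{proof}

\section{\texorpdfstring{Reorderings of $(T^nf_0)_{n\in\N}$}{Reorderings of one-sided orbits}}\label{s:N}
We start with a combinatorial fact.

\begin{lem}\label{l:comb}
Let $\Sigma$ be a finite set of positive integers and $\rho$ a permutation of $\N$ such that $\rho(n+\Sigma)=\rho(n)+\Sigma$ for all $n\in\N$. Then $\rho(n+k)=\rho(n)+k$ for all $n\in\N$ and $k\in\Sigma$.
\end{lem}
\begin{proof}
Let $\Sigma\neq\emptyset$ and $s=\max\Sigma$. We have $n\ge s$ if and only if $n\in m+\Sigma$ for exactly $\#\Sigma$ values of $m\in\N$. As $\rho$ preserves this property, it permutes the integers in $[0,s)$. Moreover,
\begin{equation}\label{e:ineq}
\rho(n+s)\le\rho(n)+s .
\end{equation}
By induction, $\rho$ maps each $[0,ms)$ into itself, and hence it permutes each block $[ms,(m+1)s)$. The two sides of \eqref{e:ineq} therefore have the same sum over every block, so equality holds in \eqref{e:ineq}. Now $\Sigma\setminus\{s\}$ satisfies the hypothesis, and we can repeat the argument.
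\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}(a)]
The permutations described in the theorem map $[r+q,\infty)$ onto itself. They are thus obtained by choosing arbitrary permutations of $[0,r)$ and of $[r,r+q)$, and they form a group of order $r!\,q!$. In particular we may replace $\rho$ by its inverse and consider the frame defined by $f'_{\rho(n)}=f_n$. With $Xe_n=e_{\rho(n)}$ we have $\ker U'=X(hH^2)$.

If $\rho$ has the stated form, then $X$ permutes the functions $z^nh$, $n\in\N$. Hence $\ker U'=hH^2$, and $(f'_n)$ is a frame orbit with inner function $h$.

Conversely, let $\ker U'=\theta H^2$ with $\theta$ inner. Denote the Taylor coefficients of $h$ and $\theta$ by $h_k$ and $\theta_k$. We have $XQX^*=Q'$, where
\[
Q=\sum_{j\ge0}\ip{\cdot}{z^jh}z^jh,\qquad Q'=\sum_{j\ge0}\ip{\cdot}{z^j\theta}z^j\theta.
\]
The diagonals $Q(n,n)=\sum_{k\le n}|h_k|^2$ and $Q'(n,n)=\sum_{k\le n}|\theta_k|^2$ are nondecreasing and are rearrangements of each other. So they coincide, and $|h_k|=|\theta_k|$ for all $k$. They vanish exactly for $n<r$, whence $\rho$ permutes $[0,r)$. After deleting these coordinates we may assume that $r=0$ and $h_0=\theta_0>0$.

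We claim that
\begin{equation}\label{e:chol}
X(z^nh)=z^{\rho(n)}\theta,\qquad n\in\N.
\end{equation}
Suppose that this holds for all indices below $n$. Then $XQ_nX^*=Q_n'$ for
\[
Q_n=\sum_{j\ge n}\ip{\cdot}{z^jh}z^jh,\qquad Q'_n=\sum_{j\ge n}\ip{\cdot}{z^{\rho(j)}\theta}z^{\rho(j)}\theta.
\]
Since $Q_ne_n=h_0z^nh$, we get
\[
\sum_{j\ge n}\big|\ip{e_{\rho(n)}}{z^{\rho(j)}\theta}\big|^2=\ip{Q_ne_n}{e_n}=h_0^2 .
\]
The term $j=n$ already equals $h_0^2$, so all other terms vanish. Therefore $h_0z^{\rho(n)}\theta=Q_n'e_{\rho(n)}=XQ_ne_n=h_0X(z^nh)$, which proves \eqref{e:chol}.

For $\eps>0$ the set $\Sigma=\{k\ge1:|h_k|\ge\eps\}$ is finite. Comparing the large coefficients in \eqref{e:chol} gives $\rho(n+\Sigma)=\rho(n)+\Sigma$. By Lemma \ref{l:comb}, every $k$ with $h_k\ne0$ is a period of $\beta(n)=\rho(n)-n$. The greatest common divisor of these $k$ is $q$, so $q=a-b$ with periods $a,b\ge0$. Thus $\beta(n+q)=\beta(n+q+b)=\beta(n+a)=\beta(n)$.
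\end{proof}

\section{\texorpdfstring{Reorderings of $(T^nf_0)_{n\in\Z}$}{Reorderings of two-sided orbits}}\label{s:Z}
The next lemma rests on the fact that isomorphisms between connected locally finite Cayley graphs of $\Z$ are affine. This is known in much greater generality, by work of Ryabchenko, L\"oh, and Morris, Morris, and Verret; see \cite{mmv}. We include a short proof.

\begin{lem}\label{l:affine}
Let $(f_n)_{n\in\Z}$ and $(f_n')_{n\in\Z}$ be overcomplete frame orbits, $q=q(\sigma)$, and let $\rho$ be a permutation of $\Z$ with $|P'(\rho(m),\rho(n))|=|P(m,n)|$ for all $m,n$. Then $q(\sigma')=q$ and $\rho(n+q)=\rho(n)+\eps_nq$ with a $q$-periodic sequence of signs $\eps_n$.
\end{lem}
\begin{proof}
Join $m$ and $n$ if $P(m,n)\ne0$. The components of this graph are the residue classes modulo $q$. The map $\rho$ carries them onto the residue classes modulo $q(\sigma')$, and so $q(\sigma')=q$.

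Choose $\eps>0$ so small that $\Sigma=\{k\ne0:|p(k)|\ge\eps\}$ generates $q\Z$, and define $\Sigma'$ from $p'$ with the same $\eps$. Both sets are finite and symmetric, and
\[
\rho(n+\Sigma)=\rho(n)+\Sigma',\qquad n\in\Z.
\]
Since $q$ is a sum of elements of $\Sigma$, the sequence $b(n)=\rho(n+q)-\rho(n)$ is bounded. Since the elements of $\Sigma'$ add up to zero, $\rho$ satisfies the linear recurrence
\[
\sum_{k\in\Sigma}\big(\rho(n+k)-\rho(n)\big)=0,
\]
and so does $b$. A solution that is bounded on $\Z$ is a linear combination of sequences $(\zeta^n)$ with $|\zeta|=1$ and $\sum_{k\in\Sigma}(\zeta^k-1)=0$. Taking real parts shows that $\zeta^k=1$ for all $k\in\Sigma$, hence $\zeta^q=1$. Thus $b$ is constant on each residue class. As $\rho$ maps this class onto a residue class, the constant is $\pm q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}(b)]
By Lemma \ref{l:sym}, the Gram projection of $(f_{\rho(n)})$ has the entries $p(\rho(m)-\rho(n))$. In view of Lemma \ref{l:affine}, we need only consider permutations with $\rho(n+q)=\rho(n)+\eps_nq$ and $q$-periodic signs. For these,
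\[
p(\rho(m)-\rho(n))=p(\eps_n(m-n)),
\]
both sides being zero unless $q$ divides $m-n$. This is a function of $m-n$ if and only if the signs are constant or $p$ is even. Since the numbers $p(-k)$ are the Fourier coefficients of $1_{\sigma^*}$, all assertions follow.
\end{proof}

We now show that an overcomplete frame which consists of infinitely many orbits of one operator is never a single orbit of another.

\begin{thm}\label{t:many}
Let $F=(c_{n,k}W^n\phi_k)_{n\in\Z,\,k\in K}$ be an overcomplete frame for $\calH$, where $W\in GL(\calH)$, $|c_{n,k}|=1$, and $K$ is infinite. Then no enumeration $(f_n)_{n\in\Z}$ of $F$ is a frame orbit.
\end{thm}
\begin{proof}
Suppose that $(f_n)$ is such an enumeration. Then $Wf_n$ is a unimodular multiple of $f_{\rho(n)}$, where the permutation $\rho$ has infinitely many orbits, all of them infinite. By Lemmas \ref{l:sym} and \ref{l:affine}, $\rho$ permutes the residue classes modulo $q$ and is affine with slope $\pm1$ on each of them. For $N=2\cdot q!$, the map $\rho^N$ therefore acts on each class as a translation. None of these translations is trivial, because $\rho$ has no finite orbit. Hence $\rho^N$ has only finitely many orbits, a contradiction.
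\end{proof}

We shall use the density theorem of \cite{cdh}: for every Gabor frame, the number of points of $\Lambda$ in a unit ball is uniformly bounded, and $\Lambda$ has positive lower Beurling density. In particular, $\Lambda$ is not contained in finitely many lines.

\begin{proof}[Proof of Theorem \ref{t:main}(a),(b)]
Apply Theorem \ref{t:many}. For a wavelet frame, take for $W$ the unitary dilation by $\Theta$, and $K=\Gamma\times\{1,\dots,L\}$. For a Gabor frame, take $W=\pi(\gamma)$ and note that $\Lambda$ consists of infinitely many cosets of $\Z\gamma$.
\end{proof}

\begin{rem}
Theorem \ref{t:many} also applies to all overcomplete shift-invariant frames with infinitely many generators, for example to inhomogeneous wavelet frames with an integer dilation.
\end{rem}

For finite unions of orbits we replace Lemma \ref{l:affine} by a growth argument. Call an index $i$ \emph{redundant} if $Q(i,i)>0$.

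\begin{prop}\label{p:finite}
Let $F$ be as in Theorem \ref{t:many}. Assume that $F$ is linearly independent and can also be indexed as $(T^n\vphi_j)_{n\in\Z,\,1\le j\le r}$ with $T\in GL(\calH)$. Then the index $(0,k)$ is redundant for only finitely many $k\in K$.
\end{prop}
\begin{proof}
Let $s$ and $\rho$ be the permutations of the index set induced by $T$ and $W$. For $\eps\ge0$ let $G_\eps$ be the graph in which $i\ne i'$ are joined if $|Q(i,i')|>\eps$. By Lemma \ref{l:sym}, $s$ and $\rho$ are automorphisms of $G_\eps$ and preserve redundancy.

Let $i$ be redundant. By linear independence, the vector $Qe_i\in\ker U$ has infinite support. So $i$ has two neighbours $x$ and $s^mx$ in $G_0$, for some $m\ge1$. For small $\eps>0$ they are still neighbours of $i$ in $G_\eps$. The component of $i$ in $G_\eps$ is then invariant under $s^m$, and the $s$-orbit of $i$ meets at most $m$ components. As $s$ has only $r$ orbits, we can fix $\eps>0$ such that only finitely many components of $G_\eps$ contain redundant indices. Some power $\tau=\rho^N$, $N\ge1$, preserves each of them.

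The graph $G_\eps$ is locally finite, because the columns of $Q$ lie in $\ell^2$. By $s$-invariance, its edges change the exponent of $T$ by a bounded amount. Hence balls of radius $R\ge1$ have at most $CR$ vertices. Let $x,y$ lie in a $\tau$-invariant component and put $D=\dist(x,\tau x)$. Then
\[
\dist(x,\tau^my)\le mD+\dist(x,y),\qquad m\in\N.
\]
So each $\tau$-orbit in this component has at least $R/D-O(1)$ points within distance $R$ of $x$. Letting $R\to\infty$, we see that the component contains at most $CD$ orbits of $\tau$. The redundant indices thus form finitely many $\rho$-orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:more}(a)]
Choose $W$ as before. We show that infinitely many of its orbits are redundant. For a lattice Gabor frame this is clear, since by Lemma \ref{l:sym} the redundancy of $(\la,\ell)$ does not depend on $\la$.

For a wavelet frame, dilation invariance provides a vector in $\ker U$ with entry $1$ at some index $(0,\gamma_0,\ell_0)$. Truncate it to a finitely supported vector $a$ with the same entry and $\|Ua\|<\sqrt A$. By Dirichlet's approximation theorem there are distinct $x_m\in\Gamma$ such that $\dist(\Theta^jx_m,\Gamma)\to0$ for each of the finitely many scales $j$ occurring in $a$. Translation by $x_m$ takes $\psi_{j,\gamma,\ell}$ to $\psi_{j,\gamma+\Theta^jx_m,\ell}$. Replacing $\Theta^jx_m$ by a nearest point of $\Gamma$, we obtain vectors $a^{(m)}$ with entry $1$ at $i_m=(0,\gamma_0+x_m,\ell_0)$ and $\|Ua^{(m)}\|\to\|Ua\|$. If $i_m$ is not redundant, then $Pe_{i_m}=e_{i_m}$ and
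\[
\|Ua^{(m)}\|\ge\sqrt A\,\|Pa^{(m)}\|\ge\sqrt A.
\]
So $i_m$ is redundant for all large $m$.
\end{proof}

\section{Irregular Gabor frames}\label{s:irr}
An irregular Gabor frame need not have any symmetry, so other arguments are required. For \emph{subspaces} of $L^2(\R)$ there do exist overcomplete frame orbits of time-frequency shifts, such as $(\operatorname{sinc}(\cdot-n/2))_{n\in\Z}$. The next theorem shows that under finite local complexity all examples are periodic like this one.

The proof follows the pattern of the Szeg\H{o}--Helson theorem on finitely valued sequences with a spectral gap: a finite block determines the next term, and this forces periodicity (see \cite{bsw,ik}). Here $\sigma$ may be dense and the scalars may take infinitely many values. Lemma \ref{l:mult} overcomes both difficulties.

\begin{thm}\label{t:flc}
Let $\Lambda\subset\R^{2d}$ have finite local complexity, let $g_1,\dots,g_L\in L^2(\R^d)$ be nonzero, and let $f_n=c_n\pi(\la_n)g_{\ell_n}$ with $\la_n\in\Lambda$ and $c_n\ne0$. Assume that $(f_n)_{n\in\Z}$ is an overcomplete frame orbit in its closed span. Then for each residue class modulo $q(\sigma)$ there are a positive multiple $N$ of $q(\sigma)$, a point $\gamma\in\R^{2d}$, and a scalar $c$ such that
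\[
f_{n+N}=c\,\pi(\gamma)f_n\qquad\text{for all $n$ in this class.}
\]
In particular, the points $\la_n$ lie on finitely many lines.
\end{thm}
\begin{proof}
The functions $\la\mapsto\ip{\pi(\la)g_\ell}{g_{\ell'}}$ vanish at infinity. So $g_\ell$ is not an eigenvector of $\pi(\la)$ for $\la\neq0$, and the set
\[
\Omega=\{\la:\pi(\la)g_\ell\text{ is parallel to }g_{\ell'}\text{ for some }\ell,\ell'\}
\]
is finite. The first assertion gives $\la_{n+mN}\in\la_n+m\gamma+\Omega$, and hence implies the second.

Write $\sigma=\{z:z^q\in\sigma_1\}$ with $q=q(\sigma)$. Then $q(\sigma_1)=1$, and each sequence $(f_{j+qn})_{n\in\Z}$ satisfies \eqref{e:model} with $\sigma_1$. Since we shall use only \eqref{e:model}, we may assume that $q=1$. Note that \eqref{e:model} is unaffected by a shift of the index, and that it bounds $\|f_n\|$ and $|c_n|$ from above and below.

\emph{Step 1: The differences $\la_{n+1}-\la_n$ take finitely many values.} It suffices to show that they are bounded. Suppose that $|\la_{n_k+1}-\la_{n_k}|\to\infty$. After passing to a subsequence, for each $m\in\N$ the sequence $|\la_{n_k+m}-\la_{n_k}|$ is either bounded or tends to infinity. Let $E$ be the set of those $m$ for which it is bounded. Then $\ip{f_{n_k+m}}{f_{n_k+m'}}\to0$ for $m\in E$ and $m'\notin E$. For every polynomial $\sum a_mz^m$ this gives
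\[
A\Big\|\sum_{m\in E}a_mz^m\Big\|_\sigma^2\le\limsup_{k\to\infty}\Big\|\sum_{m}a_mf_{n_k+m}\Big\|^2\le B\Big\|\sum_m a_mz^m\Big\|_\sigma^2 .
\]
By Lemma \ref{l:mult}, $1_E$ is constant. But $0\in E$ and $1\notin E$.

\emph{Step 2: Finite blocks determine their neighbours.} Say that a triple $(\gamma,n,m)\in\R^{2d}\times\Z\times\Z$ \emph{matches at $j$} if the vectors
\[
u_j=\pi(\gamma)f_{n+j}\qquad\text{and}\qquad v_j=f_{m+j}
\]
are parallel. We claim that there is an $R$ such that every triple which matches at $1,\dots,R$ also matches at $0$ and at $R+1$. By reflection of the index, it is enough to treat the position $0$.

Suppose that for each $R\ge1$ some triple matches at $1,\dots,R$ but not at $0$. We mark its vectors with a superscript and write $v_j^R=d_j^Ru_j^R$ for $1\le j\le R$. The numbers $d_j^R$ are uniformly bounded, so along a subsequence $d_j^R\to d_j$ for every $j\ge1$. Both $(u_j^R)_j$ and $(v_j^R)_j$ satisfy \eqref{e:model}. Hence, for finite sums,
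\begin{equation}\label{e:d}
A\Big\|\sum_{j\ge1}d_ja_jz^j\Big\|_\sigma^2\le B\Big\|\sum_{j\ge1}a_jz^j\Big\|_\sigma^2 .
\end{equation}
By Lemma \ref{l:mult}, all $d_j$ equal one number $c$. Given $\eps>0$, choose a polynomial with $\|1-\sum_{j\ge1}a_jz^j\|_\sigma<\eps$ (see the Appendix). Then, for large $R$,
\[
\|v_0^R-cu_0^R\|\le\sqrt B\,(1+|c|)\,\eps+\Big\|\sum_{j\ge1}a_j(d_j^R-c)u_j^R\Big\| .
\]
Thus $v_0^R-cu_0^R\to0$ along the subsequence, and therefore
\[
\frac{|\ip{u_0^R}{v_0^R}|}{\|u_0^R\|\,\|v_0^R\|}\longrightarrow1 .
\]
On the other hand, a match at $1$ forces $\gamma+\la_{n+1}-\la_{m+1}\in\Omega$. By Step 1, the point $\gamma+\la_n-\la_m$ then lies in a fixed finite set. So the quotient above takes only finitely many values, and all of them are less than $1$. This contradiction proves the claim.

\emph{Step 3: Periodicity.} By Step 1 and the pigeonhole principle, there are $n<m$ and $\gamma$ such that $\ell_{m+j}=\ell_{n+j}$ and $\la_{m+j}=\la_{n+j}+\gamma$ for $1\le j\le R$. By repeated use of Step 2, the triple $(\gamma,n,m)$ matches at every $j\in\Z$, say $f_{m+j}=d_j\pi(\gamma)f_{n+j}$. Now \eqref{e:d} holds on every half-line $j\ge j_0$, and Lemma \ref{l:mult} shows that $(d_j)$ is constant.
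\end{proof}

The second obstruction makes no reference to the geometry of the index set.

\begin{prop}\label{p:loc}
If $(f_n)_{n\in\Z}$ is an overcomplete frame orbit, then
\[
\sup_n\sum_m|\ip{f_n}{f_m}|=\infty .
\]
\end{prop}
\begin{proof}
Otherwise $U^*U$ is bounded on $\ell^1(\Z)$. Its spectrum on $\ell^2(\Z)$ lies in $\{0\}\cup[A,B]$, so some polynomial $Y$ in $U^*U$ satisfies $\|Y-P\|<1/2$. The columns of $Y$ are uniformly bounded in $\ell^1$. Let $Y_\infty$ be a weak limit point of the averages $\frac1N\sum_{n=1}^NM^{-n}YM^n$. It commutes with $M$ and its columns lie in $\ell^1$. Also $\|Y_\infty-P\|<1/2$, because $P$ commutes with $M$. Hence $Y_\infty$ is multiplication by a continuous function $\eta$ with $\|\eta-1_\sigma\|_\infty<1/2$. Then $\operatorname{Re}\eta$ takes values on both sides of $1/2$ but omits $1/2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(c),(d)]
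Part (c) follows from Theorem \ref{t:flc} and the density theorem. For windows in $M^1(\R^d)$, the suprema of $|\ip{g_\ell}{\pi(\cdot)g_{\ell'}}|$ over the cubes $k+[0,1]^{2d}$, $k\in\Z^{2d}$, are summable \cite[Chapter 12]{gr}. As $\Lambda$ has boundedly many points in each unit cube, the supremum in Proposition \ref{p:loc} is finite for every enumeration. This gives (d).
\end{proof}

\section{Rescaled orbits}\label{s:scale}
For a frame $(a_nT^n\vphi)_{n\in I}$, the kernel of $U$ is invariant only under a weighted shift, and the models of \cite{chp} are not available. The following identity takes their place.

\begin{lem}\label{l:sub}
Let $\Pi$ be an orthogonal projection on $\ell^2(J)$ with constant diagonal. Let $Xe_i=w_ie_{s(i)}$, where $s:J\to J$ is injective and $(w_i)$ is bounded. If $\ran\Pi$ is $X$-invariant, then
\[
\|(X\Pi-\Pi X)e_i\|^2=\sum_{j\in J}|\Pi(j,i)|^2\big(|w_j|^2-|w_i|^2\big),\qquad i\in J.
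\]
\end{lem}
\begin{proof}
Let $\kappa$ be the diagonal value, so that $\sum_j|\Pi(j,i)|^2=\kappa$. We have $\|X\Pi e_i\|^2=\sum_j|\Pi(j,i)|^2|w_j|^2$ and $\|\Pi Xe_i\|^2=\kappa|w_i|^2$. By invariance,
\[
\ip{X\Pi e_i}{\Pi Xe_i}=\ip{X\Pi e_i}{Xe_i}=\kappa|w_i|^2 .
\]
Expanding the square gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:more}(b)]
Suppose that $\pi(\la_n)g=a_nT^n\vphi$ for an enumeration $(\la_n)_{n\in I}$ of $\Lambda$. With $s(\la_n)=\la_{n+1}$ we have
\[
T\pi(\la)g=w_\la\pi(s(\la))g,\qquad 0<|w_\la|\le\|T\| .
\]
The operator given by $Xe_\la=w_\la e_{s(\la)}$ satisfies $TU=UX$, so it leaves $\ran Q$ invariant. By Lemma \ref{l:sym}, $|Q(\mu,\la)|$ depends only on $\mu-\la$, and $Q$ has a constant diagonal $\kappa\in(0,1)$. Thus $\nu(\mu)=|Q(\mu,0)|^2/\kappa$ is a symmetric probability distribution on $\Lambda$. For $u(\la)=|w_\la|^2$, Lemma \ref{l:sub} reads
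\begin{equation}\label{e:sub}
\delta(\la):=(\nu*u-u)(\la)=\kappa^{-1}\|(XQ-QX)e_\la\|^2\ge0 .
\end{equation}
We show that $\delta=0$ in both cases.

(i) Here $X$ is invertible and $X^{-1}$ leaves $\ran Q$ invariant. So $(X^{-1})^*$, which maps $e_\la$ to $\bar w_\la^{-1}e_{s(\la)}$, leaves $\ran P$ invariant. Off the diagonal, the entries of $P$ and $Q$ have equal moduli. Lemma \ref{l:sub} therefore gives $\nu*(1/u)\ge1/u$. Let $(Z_k)$ be the random walk with step distribution $\nu$ and $Z_0=\la$. Both $u(Z_k)$ and $1/u(Z_k)$ are bounded submartingales. By the Hewitt--Savage zero-one law, the almost sure limit of $u(Z_k)$ is a constant $c>0$. It follows that $u(\la)\le(\nu*u)(\la)\le c$ and $1/u(\la)\le1/c$. Hence $\delta(\la)=0$.

(ii) By \cite{lpv}, if $g$ generates a lattice Gabor frame and $g',tg\in L^2(\R)$, then the canonical dual window $\tilde g=S^{-1}g$ also satisfies $\tilde g',t\tilde g\in L^2(\R)$. For $\la=(x,\omega)$ we have
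\[
xP(\la,0)=x\ip{\tilde g}{\pi(\la)g}=\ip{t\tilde g}{\pi(\la)g}-\ip{\tilde g}{\pi(\la)(tg)} .
\]
The right-hand side lies in $\ell^2(\Lambda)$, because $g$ and $\tilde g$ generate frames over $\Lambda=-\Lambda$. Using derivatives instead, we find that $\omega P(\la,0)$ lies in $\ell^2(\Lambda)$ as well. So $\nu$ has finite variance. By Chebyshev's inequality, $\nu^{*k}$ has mass at least $1/2$ on a set of $O(k)$ points of the planar lattice $\Lambda$. Hence $\nu^{*2k}(0)=\|\nu^{*k}\|_2^2\ge c/k$ with $c>0$, and $\sum_k\nu^{*k}(0)=\infty$. Since
\[
\delta(\la)\sum_{k<m}\nu^{*k}(0)\le\sum_{k<m}(\nu^{*k}*\delta)(\la)=(\nu^{*m}*u-u)(\la)\le\|T\|^2
\]
for all $m$, we again obtain $\delta=0$.

By \eqref{e:sub}, $Q$ commutes with $X$. It then commutes with $X^*$, and with the isometry $X_0$ in the polar decomposition of $X$, which is given by $X_0e_\la=(w_\la/|w_\la|)e_{s(\la)}$. If $I=\N$, then $X_0$ is a unilateral shift of multiplicity one. Such a shift is irreducible, which contradicts $0<\kappa<1$. If $I=\Z$, then $X_0$ is unitary, and $T_0U=UX_0$ defines an invertible operator $T_0$. The vectors $T_0^n\pi(\la_0)g$ are unimodular multiples of the $\pi(\la_n)g$, which contradicts Theorem \ref{t:many}.
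\end{proof}

\appendix
\section{\texorpdfstring{One-sided multipliers of $L^2(\sigma)$}{One-sided multipliers}}
A nonzero function in $H^2$ cannot vanish on a set of positive measure. Consequently, if $|\tau|<1$, the functions $z^n$, $n\ge1$, span a dense subspace of $L^2(\tau)$.

\begin{lem}\label{l:mult}
Let $0<|\sigma|<1$ and $q(\sigma)=1$. For a sequence $(d_n)_{n\in\N}$ define $D$ on polynomials by $Dz^n=d_nz^n$. If $\|D\vphi\|_\sigma\le C\|\vphi\|_\sigma$ for all polynomials $\vphi$, then $(d_n)$ is constant.
\end{lem}
\begin{proof}
Call $\tau\subset\T$ \emph{admissible} if $0<|\tau|<1$ and $\|D\vphi\|_\tau\le C\|\vphi\|_\tau$ for all polynomials. In this case $D$ extends to an operator $D_\tau$ on $L^2(\tau)$ of norm at most $C$. Since $D$ commutes with rotations, every rotation of an admissible set is admissible.

Let $\tau,\tau'$ be admissible with $|\tau\cup\tau'|<1$, and let $f\in L^2(\tau)$. Then
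\begin{equation}\label{e:local}
f=0\text{ on }\tau\cap\tau'\quad\Longrightarrow\quad D_\tau f=0\text{ on }\tau\cap\tau' .
\end{equation}
Indeed, extend $f$ by zero and approximate it in $L^2(\tau\cup\tau')$ by polynomials $\vphi_k$. Then $D\vphi_k\to D_\tau f$ in $L^2(\tau)$ and $D\vphi_k\to0$ in $L^2(\tau')$. From \eqref{e:local} we get
\[
\|D\vphi\|_{\tau\cap\tau'}=\|D_\tau(1_{\tau'}\vphi)\|_{\tau\cap\tau'}\le C\|\vphi\|_{\tau\cap\tau'} .
\]
The continuous function $\zeta\mapsto|\tau\cap\zeta\tau|$ attains its mean value $|\tau|^2$ at some point $\zeta$. There $|\tau\cup\zeta\tau|=2|\tau|-|\tau|^2<1$, so $\tau\cap\zeta\tau$ is an admissible set of measure $|\tau|^2$. Starting from $\sigma$ and iterating, we find an admissible $\tau$ with $|\tau|<1/2$. We fix this set.

Let $\calL$ be the family of Borel sets $E\subset\T$ such that $1_{\zeta E}D_\tau1_{\T\setminus\zeta E}=0$ for all $\zeta\in\T$. It is closed under rotations, finite unions, finite intersections, and limits in measure. By \eqref{e:local} it contains $\tau$. The continuous function
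\[
\eta(z)=|\tau\cap\bar z\tau|=\int_\tau1_{\bar\zeta\tau}(z)\,d|\zeta|
\]
is an $L^1$-limit of finite positive combinations $\eta_m$ of indicators of rotations of $\tau$. For $t>0$ the set $\{\eta_m>t\}$ is a finite union of finite intersections of such rotations. Hence $\{\eta>t\}\in\calL$ whenever $|\{\eta=t\}|=0$, that is, for all but countably many $t>0$.

The maximum $|\tau|$ of $\eta$ is attained exactly on the group $G$ of rotations that preserve $\tau$. This is a proper closed subgroup of $\T$, so it consists of the $k$th roots of unity for some $k$. As $t\uparrow|\tau|$, the open sets $\{\eta>t\}$ form a neighbourhood base of $G$. Every $G$-invariant open set is therefore a countable union of members of $\calL$, and belongs to $\calL$. By regularity, $\calL$ contains all $G$-invariant Borel sets. These are closed under complements, so $D_\tau$ commutes with their indicators, and hence with multiplication by $z^k$. This means that $d_{n+k}=d_n$ for all $n$.

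Extend $(d_n)$ periodically to $\Z$, so that $D$ becomes a bounded operator on $L^2(\T)$. Multiplication by powers of $z^k$ shows that $\|D\vphi\|_\sigma\le C\|\vphi\|_\sigma$ holds for all trigonometric polynomials, and thus on $L^2(\T)$. So $L^2(\T\setminus\sigma)$ is invariant under $D$. It is also invariant under $D^*$, which is a polynomial in $D$. Hence $D$ commutes with multiplication by $1_\sigma$, that is,
\[
(d_m-d_n)\,p(m-n)=0,\qquad m,n\in\Z .
\]
Since $q(\sigma)=1$, the sequence $(d_n)$ is constant.
\end{proof}

\end{document}
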